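# MGM duality over coalgebras via finite complexes of exact functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski proved that a dedualizing complex of $C$-$D$-bicomodules induces an equivalence between derived categories of $C$-comodules and $D$-contramodules, for seven kinds of derived category, conventional and absolute. We give a short elementary proof. Over a field, the two derived functors can be realized as finite complexes of *exact* functors, and such complexes act directly on all seven categories. That they are mutually inverse can be tested on direct sums of copies of $C$ and products of copies of $D^*$, where it is just the homothety condition.

## 1. Introduction

### 1.1. The theorem

Let $C$ and $D$ be coassociative counital coalgebras over a field $k$. Write $\otimes=\otimes_k$ and $V^*=\operatorname{Hom}_k(V,k)$. A complex is *finite* if it has finitely many nonzero terms. Injective resolutions are bounded below, and projective resolutions are bounded above. Contramodules and the contratensor product $\odot_D$ are recalled in Section 3.

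A left $C$-comodule is *finitely cogenerated* if it embeds in some $C^r$ with $r$ finite. It is *finitely copresented* if it is the kernel of a morphism $C^r\to C^s$ with $r,s$ finite. The coalgebra $C$ is *left cocoherent* if every finitely cogenerated quotient of a finitely copresented left comodule is finitely copresented. The right-handed notions are symmetric.

A finite complex $B$ of $C$-$D$-bicomodules is *dedualizing* if the following hold.

**(i)** $B$ has finite projective dimension over $C$ and finite contraflat dimension over $D$. That is, there is an integer $d$ such that, for all $n\ge d$,
$$H^n\operatorname{Hom}_C(B,E)=0,\qquad H^{-n}(B\odot_D R)=0$$
whenever $E$ is an injective resolution of a left $C$-comodule and $R$ is a projective resolution of a left $D$-contramodule.

**(ii)** The homothety maps, given by the actions of $C^*$ and $D^*$ on $B$, are isomorphisms of graded rings:
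$$C^*\to\operatorname{Hom}_{\mathbf D^{\mathrm b}(\text{comod-}D)}(B,B[*]),\qquad D^{*\,\mathrm{op}}\to\operatorname{Hom}_{\mathbf D^{\mathrm b}(C\text{-comod})}(B,B[*]).$$

**(iii)** Each $H^n(B)$ is finitely copresented both as a left $C$-comodule and as a right $D$-comodule.

Let $\mathcal A$ be an abelian category. For $\star=\mathrm b,+,-,\varnothing$, the category $\mathbf D^\star(\mathcal A)$ is the homotopy category of bounded, bounded below, bounded above, or arbitrary complexes, modulo the acyclic ones. For $\star=\mathrm{abs}+,\mathrm{abs}-,\mathrm{abs}$, one takes bounded below, bounded above, or arbitrary complexes, and divides by the thick subcategory generated by total complexes of short exact sequences of such complexes. In every case we call the complexes in the subcategory being divided out *null*.

**Theorem 1** (Positselski [P1, Theorem 3.6]). *Let $C$ be left cocoherent, $D$ right cocoherent, and $B$ a dedualizing complex. For each $\star\in\{\mathrm b,+,-,\varnothing,\mathrm{abs}+,\mathrm{abs}-,\mathrm{abs}\}$, the functors $\mathbb R\operatorname{Hom}_C(B,-)$ and $B\odot_D^{\mathbb L}-$ are mutually inverse triangulated equivalences*
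$$\mathbf D^\star(C\text{-comod})\simeq\mathbf D^\star(D\text{-contra}).$$

The derived functors are those defined in [P1]: resolve the terms of a complex compatibly, apply the functor to each resolution, truncate canonically beyond the bound in (i), and totalize.

### 1.2. Previous proofs

The proof in [P1] uses the theory of derived functors of finite homological dimension from [P2, Appendix B]. That theory shows that the functors are well defined and adjoint on all seven categories. The study of the adjunction morphisms is then reduced from complexes to objects, and from objects to free or cofree ones. The unit is handled with profinite-dimensional topological vector spaces and completed tensor products.

A second proof is in [P4, Section 8]. It allows weaker finiteness hypotheses and deduces the result from an equivalence between the derived categories of the Bass and Auslander classes. It rests on the more elaborate derived functor formalism of [P3, Appendix A]. The same method is applied to torsion modules in [P5].

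For a tilting *object*, Positselski and Šťovíček [PS] obtain conventional and absolute derived equivalences from an equivalence of exact subcategories. The introduction to [P3] explains that this shortcut is lost on passing to a *complex*, where "a whole (rather long and complicated) appendix is needed just to construct the pair of adjoint derived functors".

### 1.3. What is new

We prove the following refinement, from which all seven cases follow at once.

**Theorem 2.** *Under the hypotheses of Theorem 1, the two derived functors are induced by finite complexes of exact functors*
$$G\colon C\text{-comod}\to D\text{-contra},\qquad F\colon D\text{-contra}\to C\text{-comod}.$$
*Each of $FG$ and $GF$ is joined to the identity functor by a zigzag of natural quasi-isomorphisms.*

To my knowledge this statement is new. It simplifies the proof in three ways.

- **No derived functor formalism is needed.** Exact functors descend to derived categories as they stand, and we never construct an adjunction between derived categories. This removes the appendices on which both earlier proofs depend.
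- **The reduction to (co)free objects takes a few lines.** The lowest nonzero cohomology of a complex of exact functors is left exact, and the highest is right exact.
- **No topology is needed.** It suffices to test on powers of $D^*$, where the unit is a product of copies of the homothety map.

Several ingredients are borrowed. Truncating an exact functorial resolution is the device used with Godement resolutions in Verdier duality; see [De, §3.1]. Complexes of exact functors are used to construct derived equivalences in [R]. Lemma 4 is a form of the way-out argument [H, §I.7]. From [P1] we keep the idea of testing on (co)free objects, the use of fact $(*)$ below, the standard resolutions in Step 3, and the dualization in Step 5. All of these are proved here. We quote only textbook homological algebra and the basic formulas at the start of Section 3.

## 2. Complexes of functors

Let $\mathcal A,\mathcal A'$ be abelian categories. A *complex of functors* $S$ consists of additive functors $S^p\colon\mathcal A\to\mathcal A'$ and natural transformations $\partial^p\colon S^p\to S^{p+1}$ with $\partial^{p+1}\partial^p=0$. Cohomology, cones, canonical truncations and quasi-isomorphisms are defined by evaluating on objects of $\mathcal A$.

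For a complex $X$ in $\mathcal A$, let $SX$ be the total complex of $S^p(X^q)$, with differential $\partial_S+(-1)^pS^p(\partial_X)$. Composites $ST$ are defined in the same way, so that $(ST)X=S(TX)$. All totalizations in this paper involve only finite sums. Filtering by the terms of $X$ shows:

$$\text{if $S\to S'$ is a quasi-isomorphism and $X$ is finite, then $SX\to S'X$ is a quasi-isomorphism.}\tag{1}$$

**Lemma 3.** *Let $S$ be a complex of exact functors with $H^n(S)=0$. Then $\tau_{\le n}S$ and $\tau_{\ge n}S$ are complexes of exact functors.*

*Proof.* The functor $\ker\partial^n$ is left exact. By hypothesis it is a quotient of $S^{n-1}$, so it also preserves epimorphisms. The functor $\operatorname{coker}\partial^{n-1}$ is right exact. By hypothesis it is a subfunctor of $S^{n+1}$, so it also preserves monomorphisms. ∎

**Lemma 4.** *Let $f\colon S\to S'$ be a morphism of complexes of exact functors, each with finitely many nonzero cohomology functors. Call an object $M$ good if $f_M$ is a quasi-isomorphism. If every object embeds in a good one, or every object is a quotient of a good one, then $f$ is a quasi-isomorphism.*

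*Proof.* The cone $U$ of $f$ is a complex of exact functors, so the functors $H^n(U)$ have long exact sequences. If they are not all zero, then the lowest nonzero one is left exact and the highest nonzero one is right exact. Both vanish on good objects. By hypothesis, one of the two therefore vanishes on all objects, a contradiction. ∎

**Lemma 5.** *For each of the seven symbols $\star$, a finite complex $S$ of exact functors induces a triangulated functor $\mathbf D^\star(\mathcal A)\to\mathbf D^\star(\mathcal A')$, $X\mapsto SX$. If two such complexes are joined by a zigzag of quasi-isomorphisms of possibly infinite complexes of functors, they induce isomorphic functors.*

*Proof.* The operation $X\mapsto SX$ preserves boundedness conditions, homotopies, shifts and cones. An exact functor preserves acyclic complexes and total complexes of short exact sequences, so it preserves null complexes. Since $SX$ is a finite iterated cone of shifts of the $S^pX$, the first assertion follows.

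For the second we use the following fact about complexes with the boundedness prescribed by $\star$.

$(*)$ *The total complex of an exact sequence of complexes $0\to X_0\to\dots\to X_m\to0$ is null.*

Indeed, the total complex of a short exact sequence is null and is an iterated cone of its three members. Hence an extension of null complexes is null. The total complex in $(*)$ contains the contractible complex $\operatorname{Tot}(X_0\xrightarrow{=}X_0)$, with quotient $\operatorname{Tot}(X_1/X_0\to X_2\to\dots\to X_m)$. So $(*)$ follows by induction on $m$.

Now apply $\tau_{\ge-n}\tau_{\le n}$ to the zigzag, with $n$ large. This leaves its ends unchanged and makes all its members finite. Let $T\to T'$ be one of its arrows, with cone $U$. The cone of $TX\to T'X$ is the total complex of the finite exact sequence $\cdots\to U^pX\to U^{p+1}X\to\cdots$, which is null by $(*)$. Thus the zigzag gives an isomorphism in $\mathbf D^\star(\mathcal A')$. It is natural for chain maps in $X$, and hence for morphisms of $\mathbf D^\star(\mathcal A)$. ∎

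By Lemma 5, Theorem 2 implies Theorem 1.

## 3. Proof of Theorem 2

### Basic formulas

The following standard facts are in [P6, §§1.1–1.2 and 3.1]. We write left and right coactions as $b\mapsto b_{(-1)}\otimes b_{(0)}$ and $b\mapsto b_{(0)}\otimes b_{(1)}$. We write $\operatorname{Hom}_C$ for morphisms of left $C$-comodules and $\operatorname{Hom}_D$ for morphisms of right $D$-comodules.

A left $D$-contramodule is a vector space $Q$ with an associative and unital contraaction $\pi\colon\operatorname{Hom}_k(D,Q)\to Q$. Comodules and contramodules form abelian categories, in which exactness is tested on the underlying vector spaces.

For a right $D$-comodule $N$, the coaction makes $\operatorname{Hom}_k(N,V)$ a left contramodule. The *free* contramodules $\operatorname{Hom}_k(D,V)$ are projective, and the *cofree* comodules $C\otimes V$ are injective. Composition with the counits of $C$ and $D$ gives isomorphisms
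$$\operatorname{Hom}_C(M,C\otimes V)\cong\operatorname{Hom}_k(M,V),\qquad \operatorname{Hom}_D(N,D)\cong N^*.\tag{2}$$

The contratensor product $N\odot_DQ$ is the quotient of $N\otimes Q$ by the relations $n\otimes\pi(g)=n_{(0)}\otimes g(n_{(1)})$, for $g\in\operatorname{Hom}_k(D,Q)$. One has
$$N\odot_D\operatorname{Hom}_k(D,V)\cong N\otimes V,\qquad n\otimes g\mapsto n_{(0)}\otimes g(n_{(1)}).\tag{3}$$

For a $C$-$D$-bicomodule $N$, the functor $N\odot_D-$ from $D$-contramodules to $C$-comodules is left adjoint to $\operatorname{Hom}_C(N,-)$, by the usual tensor–Hom formulas.

Thus we have finite complexes of functors
$$\Phi=B\odot_D-,\qquad \Psi=\operatorname{Hom}_C(B,-).$$
We identify $\Psi X$ with the usual Hom complex by the sign $(-1)^{pq}$ on $\Psi^p(X^q)$. The unit and counit are the natural chain maps
$$\begin{aligned}\eta&\colon Y\to\Psi\Phi Y,&\eta(y)(b)&=(-1)^{|b||y|}\,b\otimes y,\\ \varepsilon&\colon\Phi\Psi X\to X,&\varepsilon(b\otimes f)&=(-1)^{|b||f|}f(b).\end{aligned}$$

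### Step 1. The complexes $F$ and $G$

Because $k$ is a field, the coaction $M\to C\otimes M$ is a monomorphism between exact functors of $M$. Its cokernel $\Sigma M$ is therefore an exact functor too. Splicing gives a functorial injective resolution
$$\mathrm{Id}\to I,\qquad I^q(M)=C\otimes\Sigma^qM\quad(q\ge0),$$
in which each $I^q$ is exact. Likewise, the kernel $\Omega Q$ of the epimorphism $\pi\colon\operatorname{Hom}_k(D,Q)\to Q$ is exact in $Q$. We get a functorial projective resolution
$$P\to\mathrm{Id},\qquad P^{-q}(Q)=\operatorname{Hom}_k(D,\Omega^qQ)\quad(q\ge0),$$
in which each $P^{-q}$ is exact.

Short exact sequences of injectives, or of projectives, split, so every additive functor preserves them. Hence $\Psi I$ and $\Phi P$ are complexes of exact functors. The first is bounded below and the second is bounded above.

Take $d$ as in (i), so large that $B^p=0$ for $|p|\ge d$, and put
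$$G=\tau_{\le d}(\Psi I),\qquad F=\tau_{\ge-d}(\Phi P).$$
By (i), the maps $G\to\Psi I$ and $\Phi P\to F$ are quasi-isomorphisms. By Lemma 3, **$F$ and $G$ are finite complexes of exact functors.**

By construction, $GX=\mathbb R\operatorname{Hom}_C(B,X)$ and $FY=B\odot_D^{\mathbb L}Y$, computed with the resolutions $I$ and $P$. Remark 6 checks that the choice of resolution is immaterial.

### Step 2. The zigzags

Define morphisms of complexes of functors
$$u\colon P\xrightarrow{\eta}\Psi\Phi P\to\Psi F\to\Psi IF,\qquad c\colon\Phi PG\to\Phi G\to\Phi\Psi I\xrightarrow{\varepsilon}I.$$
They fit into zigzags of complexes of exact functors
$$\mathrm{Id}\leftarrow P\xrightarrow{\;u\;}\Psi IF\leftarrow GF,\qquad FG\leftarrow\Phi PG\xrightarrow{\;c\;}I\leftarrow\mathrm{Id}.$$
The unlabelled arrows are quasi-isomorphisms, by Step 1 and (1). In particular, each complex here has finitely many nonzero cohomology functors. It remains to prove that $u$ and $c$ are quasi-isomorphisms.

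Every comodule embeds in some $C\otimes V$. Every contramodule is a quotient of some $\operatorname{Hom}_k(D,V)$. Here $V$ may be taken to be a product $k^\Lambda$, because a vector space with basis $\Lambda$ is a direct summand of $k^\Lambda$. By Lemma 4, it suffices to check $u$ on the contramodules $\operatorname{Hom}_k(D,k^\Lambda)$ and $c$ on the comodules $C\otimes V$.

### Step 3. Two resolutions of $B$

We claim that $B$ has injective resolutions
$$i\colon B\to J\ \text{ in } C\text{-comod},\qquad j\colon B\to K\ \text{ in comod-}D,$$
whose terms are finite direct sums of copies of $C$ and of $D$, respectively.

Let $L=\ker(C^r\to C^s)$ be finitely copresented. Then $C^r/L$ embeds in $C^s$, so by cocoherence it is again finitely copresented. Iterating gives a resolution of $L$ of the required form.

A morphism in $\mathbf D^+$ into a bounded below complex of injectives is represented by a chain map. Hence the objects of $\mathbf D^+(C\text{-comod})$ having such a resolution are closed under shifts and cones. The complex $B$ is built from its cohomology by finitely many truncation triangles, so (iii) gives $J$. The construction of $K$ is symmetric.

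Condition (ii) now says that the following two maps are quasi-isomorphisms:
$$\begin{aligned}h_D&\colon D^*\to\operatorname{Hom}_C(B,J),&h_D(\mu)(b)&=i(b_{(0)})\,\mu(b_{(1)}),\\ h_C&\colon C^*\to\operatorname{Hom}_D(B,K),&h_C(\lambda)(b)&=\lambda(b_{(-1)})\,j(b_{(0)}).\end{aligned}$$

### Step 4. The map $u$

Let $Q=\operatorname{Hom}_k(D,V)$, so that $\Phi Q=B\otimes V$ by (3). Since $Q$ is projective, $PQ\to Q$ is a homotopy equivalence, and hence so is $\Phi PQ\to\Phi Q$. As $\Phi Q$ lies in degrees $>-d$, this map factors through a quasi-isomorphism $FQ\to\Phi Q$.

Thus $FQ\to IFQ$ and $FQ\to\Phi Q\to J\otimes V$ are two injective resolutions of $FQ$. There is a homotopy equivalence $IFQ\to J\otimes V$ compatible with them up to homotopy. Apply $\Psi$ to it and compose with $u_Q$. By naturality of $\eta$, the result is homotopic to the quasi-isomorphism $PQ\to Q$ followed by
$$\alpha_V\colon\operatorname{Hom}_k(D,V)\to\operatorname{Hom}_C(B,J\otimes V),\qquad \alpha_V(g)(b)=i(b_{(0)})\otimes g(b_{(1)}).$$

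This map is natural in $V$. By (2) and Step 3, each term of its target is a finite direct sum of functors $\operatorname{Hom}_k(B^p,V)$. So both sides commute with products in $V$. For $V=k^\Lambda$, the map $\alpha_V$ is therefore a product of copies of $\alpha_k=h_D$. Products of vector spaces are exact, so $\alpha_V$, and with it $u_Q$, is a quasi-isomorphism.

### Step 5. The map $c$

Let $M=C\otimes V$, so that $\Psi M=\operatorname{Hom}_k(B,V)$ by (2). Since $M$ is injective, $M\to IM$ is a homotopy equivalence, and hence so is $\Psi M\to\Psi IM$. As $\Psi M$ lies in degrees $<d$, this map factors through a quasi-isomorphism $\Psi M\to GM$.

Thus $PGM\to GM$ and $\operatorname{Hom}_k(K,V)\to\Psi M\to GM$ are two projective resolutions of $GM$. There is a homotopy equivalence $\operatorname{Hom}_k(K,V)\to PGM$ compatible with them up to homotopy. Apply $\Phi$ to it and compose with $c_M$. By naturality of $\varepsilon$, the result is homotopic to
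$$\beta_V\colon B\odot_D\operatorname{Hom}_k(K,V)\to C\otimes V,\qquad \beta_V(b\otimes g)=(-1)^{|g|}\,b_{(-1)}\otimes g(j(b_{(0)})),$$
followed by the quasi-isomorphism $M\to IM$. Here a homogeneous $g$ is understood to vanish on $K^q$ for $q\ne-|g|$.

The map $\beta_V$ is natural in $V$. By (3) and Step 3, each term of its source is a finite direct sum of functors $B^p\otimes V$. So both sides commute with direct sums in $V$, and it suffices to treat $V=k$.

Consider the chain map
$$\theta\colon\operatorname{Hom}_D(B,K)\to(B\odot_DK^*)^*,\qquad\theta(f)(b\otimes g)=(-1)^{|g|}g(f(b)).$$
In each degree it is a finite direct sum of maps $\operatorname{Hom}_D(B^p,D)\to(B^p\odot_DD^*)^*$. Under (2) and (3), each of these is plus or minus the identity of $(B^p)^*$. So $\theta$ is an isomorphism.

The displayed formulas give $\beta_k^*=\theta\circ h_C$, which is a quasi-isomorphism. Vector space duality is exact and faithful, so $\beta_k$ is a quasi-isomorphism. Hence so is $c_M$.

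This proves Theorem 2, and with it Theorem 1. ∎

## 4. Two remarks

**Remark 6 (other resolutions).** The definition in [P1] allows any exact sequence of complexes $0\to X\to E^{0,\bullet}\to E^{1,\bullet}\to\cdots$, where the $E^{p,\bullet}$ have injective terms and the boundedness prescribed by $\star$. The maps
$$E^{\bullet,q}\to I(E^{\bullet,q})\leftarrow I(X^q)$$
commute with the differential in $q$. They are quasi-isomorphisms of bounded below complexes of injectives, hence homotopy equivalences, so they remain quasi-isomorphisms after applying $\tau_{\le d}\Psi$. By $(*)$, the total complex of $\tau_{\le d}\Psi(E^{\bullet,q})$ is isomorphic to $GX$ in $\mathbf D^\star$, naturally with respect to morphisms of resolutions. Changing the truncation bound has no effect, again by $(*)$. The argument for $F$ is dual.

**Remark 7 (weaker finiteness).** Cocoherence and (iii) were used only to produce $J$ and $K$. In [P4] one assumes instead that $B$ has, on each side, an injective resolution with *quasi-finite* terms. This means that the space of morphisms from any finite-dimensional comodule to any term is finite-dimensional. Our proof covers this case too.

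Indeed, $J\otimes V$ still has injective terms and $\operatorname{Hom}_k(K,V)$ still has projective terms. For a finite-dimensional left $C$-comodule $L$ and a finite-dimensional right $D$-comodule $N$, one has
$$\operatorname{Hom}_C(L,J^q\otimes V)\cong\operatorname{Hom}_C(L,J^q)\otimes V,$$
$$N\odot_D\operatorname{Hom}_k(K^q,V)\cong\operatorname{Hom}_k(\operatorname{Hom}_D(N,K^q),V).$$
The second formula comes from applying $\operatorname{Hom}_k(-,V)$ to the exact sequence
$$0\to\operatorname{Hom}_D(N,K^q)\to\operatorname{Hom}_k(N,K^q)\to\operatorname{Hom}_k(N,K^q\otimes D).$$
By quasi-finiteness, the first functor of $V$ preserves products and the second preserves direct sums. The map $\theta$ for $N$ and $K^q$ is, up to sign, the biduality isomorphism of the finite-dimensional space $\operatorname{Hom}_D(N,K^q)$.

Each $B^p$ is, on either side, the directed union of its finite-dimensional subcomodules. So these three properties pass to $B^p$ by taking limits or colimits. They are all that Steps 4 and 5 require.
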